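# Hilbert Spaces Have No Exponential Modality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fock space has long been proposed as the exponential modality of Linear Logic for Hilbert spaces, but its structural maps are unbounded. It is natural to ask whether a different construction, or a larger class of maps, would work instead. In this paper we answer this negatively for bounded maps, for contractions, and for adjointable unbounded maps. Every coalgebra modality on a category of bounded maps is zero. Real or complex inner product spaces, with adjointable maps and the algebraic tensor product, have no monoidal coalgebra modality. Moreover, in any dagger category with complex scalars and positive definite inner products, whatever its tensor product, a coalgebra modality which commutes with the dagger, or which is holomorphic, is zero. The scalars matter: over a countable field, inner product spaces of countable dimension do form a differential linear category.

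**Keywords:** Linear Logic, Coalgebra Modality, Differential Categories, Dagger Categories, Hilbert Spaces, Fock Space.

## 1. Introduction

The exponential $!$ of Linear Logic [Gir87] marks the resources which may be copied and discarded. It is interpreted by a *monoidal coalgebra modality*: a symmetric monoidal comonad whose values are naturally cocommutative comonoids [Bie95]. Forgetting the monoidal structure leaves a *coalgebra modality*, the structure on which differential categories are built [BCS06, BCLS20].

The exponential closely resembles bosonic Fock space. Both turn direct sums into tensor products, and the creation and annihilation operators can be expressed using the structural maps of a differential category [Fio15]. There have been several attempts to turn this resemblance into a model. Blute, Panangaden, and Seely studied Fock space on Banach and Hilbert spaces, where they obtained a structure weaker than an exponential [BPS94]. Girard used analytic functions on the unit ball of a Banach space [Gir99], where the boundary of the ball causes trouble for the digging (see [Sla15]). Vicary axiomatized Fock space as a cofree cocommutative comonoid in a dagger category, compatible with the dagger [Vic08]. His intended example needs unbounded maps.

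Exponentials are not unique, so the failure of one construction does not rule out another. The closest general result we know is due to Lemay, who used traces to show that *finite-dimensional* Hilbert spaces have only the trivial differential category structure [Lem20]. Models have since been obtained by changing the definition, either by grading the modality [LV23] or by letting the dagger exchange $!$ and $?$ [CS21]. As far as we know, the original question has remained open: is there any exponential at all on Hilbert spaces, allowing unbounded maps if necessary?

We first settle the bounded case. Every coalgebra modality on a category whose homsets are normed is zero (Thm 4.1), and the same holds for Hilbert spaces and contractions (Prop 4.3). In the presence of a deriving transformation, the first statement can also be obtained from the Wintner–Wielandt theorem on the canonical commutation relation [Win47, Wie49]. Our argument is short and needs neither differentiation nor monoidal structure.

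The unbounded case takes more work. The usual home for unbounded operators is the category of inner product spaces and adjointable maps, with the algebraic tensor product. The main result of this paper is that, over $\mathbb{R}$ or $\mathbb{C}$, this category has no monoidal coalgebra modality (Thm 7.3). We assume no continuity of the functor $!$ and no relation between $!$ and the adjoint. The regularity we need is extracted from the adjoints themselves.

One might hope to escape by completing the tensor product, or by keeping only some well-behaved maps. So we also consider an arbitrary dagger category with positive definite inner products. There, a coalgebra modality is zero as soon as the single map $!(2)$ is self-adjoint (Thm 5.3). In particular, no such category satisfies Vicary's axioms. A coalgebra modality is also zero if $!(x)$ depends holomorphically on the scalar $x$ (Thm 6.1), which rules out Fock spaces with any choice of weights.

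Lastly, we show that positivity alone is not the obstruction. Over a countable subfield of $\mathbb{C}$, inner product spaces of countable dimension form a differential linear category (Thm 8.2).

**Outline:** Section 2 fixes conventions and reviews coalgebra modalities, whose axioms are listed in Appendix A. Section 3 introduces coherent states. Section 4 treats bounded maps. Sections 5 and 6 treat positive dagger categories. Section 7 proves the main result. Section 8 gives the model over countable fields and states what remains open.

## 2. Coalgebra Modalities

We write composition diagrammatically, so $f;g$ is $f$ followed by $g$, and we suppress the associativity and unit isomorphisms of monoidal categories. A **state** of $A$ is a map $I \to A$, and a **scalar** is a map $I \to I$. Scalars commute and satisfy $s \otimes t = s;t$. A symmetric monoidal category is **additive** if its homsets are commutative monoids and both composition and $\otimes$ preserve sums and zeros in each variable. It has **negatives** if the homsets are Abelian groups. We write $2 = 1_I + 1_I$.

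A **coalgebra modality** [BCLS20, Def 1] is a comonad $(!, \delta, \varepsilon)$ together with natural transformations $\Delta_A : {!}(A) \to {!}(A) \otimes {!}(A)$ and $\mathsf{e}_A : {!}(A) \to I$. These must make each $!(A)$ a cocommutative comonoid and each $\delta_A$ a comonoid morphism. The dual notion is an **algebra modality**. Suppose the category has zero maps, preserved by $\otimes$. We call the modality **zero** if $1_{!(A)} = 0$ for all $A$. By the counit law, this is equivalent to $\mathsf{e}_A = 0$ for all $A$.

The **promotion** of $f : {!}(A) \to B$ is $f^\sharp = \delta_A ; {!}(f)$. It is a comonoid morphism, and the comonad laws give:
$$f^\sharp;\varepsilon_B = f, \qquad f^\sharp; {!}(g) = (f;g)^\sharp, \qquad f^\sharp; h^\sharp = (f^\sharp;h)^\sharp. \tag{2.1}$$

The **convolution** of $f, g : {!}(A) \to I$ is $f * g = \Delta_A;(f \otimes g)$. It is associative with unit $\mathsf{e}_A$. We write $\varepsilon^{*n} : {!}(I) \to I$ for the $n$-th convolution power of $\varepsilon_I$, which plays the role of the function $x \mapsto x^n$.

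**Lemma 2.1.** *For a coalgebra modality, an object $A$, a scalar $s$, and $n \geq 0$, we have*
$${!}(s);\varepsilon^{*n} = \varepsilon^{*n};s^n, \qquad (\mathsf{e}_A;s)^\sharp;\varepsilon^{*n} = \mathsf{e}_A;s^n. \tag{2.2}$$
*In particular, if $\varepsilon^{*n} = 0$ for some $n$, then the modality is zero.*

*Proof.* Precomposition with a comonoid morphism preserves convolution and its unit. Also, $(f;s)*(g;t) = (f*g);s;t$ for scalars $s$ and $t$. Since $!(s)$ and $(\mathsf{e}_A;s)^\sharp$ are comonoid morphisms, we compute:
$${!}(s);\varepsilon^{*n} = ({!}(s);\varepsilon_I)^{*n} = (\varepsilon_I;s)^{*n} = \varepsilon^{*n};s^n,$$
$$(\mathsf{e}_A;s)^\sharp;\varepsilon^{*n} = (\mathsf{e}_A;s)^{*n} = \mathsf{e}_A;s^n.$$
For the last claim, take $s = 1_I$ in the second identity. ∎

A **monoidal coalgebra modality** [BCLS20, Def 2] also has a natural transformation $\mathsf{m}_{A,B} : {!}(A) \otimes {!}(B) \to {!}(A \otimes B)$ and a map $\mathsf{m}_I : I \to {!}(I)$, subject to the axioms in Appendix A.2. One of these axioms is $\mathsf{m}_I;\mathsf{e}_I = 1_I$. So a monoidal coalgebra modality is never zero, unless $1_I = 0$.

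On an additive symmetric monoidal category, a monoidal coalgebra modality induces natural transformations
$$\nabla_A = (\delta_A \otimes \delta_A);\mathsf{m}_{!(A),!(A)};{!}(\varepsilon_A \otimes \mathsf{e}_A + \mathsf{e}_A \otimes \varepsilon_A), \qquad \mathsf{u}_A = \mathsf{m}_I;{!}(0). \tag{2.3}$$
They form a **bialgebra structure**, that is, a pair of natural transformations making each comonoid $!(A)$ a bicommutative bimonoid. Moreover, $!$ sends sums to bialgebra convolution [BCLS20, Prop 1]:
$${!}(f+g) = \Delta;({!}(f) \otimes {!}(g));\nabla. \tag{2.4}$$
Lemay showed that $(\nabla, \mathsf{u})$ is the only bialgebra structure on the underlying coalgebra modality [Lem26, Cor 6.2]. We use this fact and (2.4) in Cor 5.4.

## 3. Coherent States

In Fock space, each vector $v$ has a coherent state $\exp(v)$. Such states exist for any coalgebra modality whose counit is split at some object.

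A **base point** for a coalgebra modality is a state $w : I \to {!}(A)$, for some object $A$, such that $w;\mathsf{e}_A = 1_I$. Given a base point, the **coherent state** of $v : I \to B$ is
$$\mathsf{c}_v = w;(\mathsf{e}_A;v)^\sharp : I \to {!}(B).$$
We also write $\pi_n = (\varepsilon^{*n})^\sharp : {!}(I) \to {!}(I)$.

**Lemma 3.1.** *For a state $v : I \to B$, a map $f : B \to C$, a scalar $x$, and $n \geq 0$, we have*
$$\mathsf{c}_v;{!}(f) = \mathsf{c}_{v;f}, \qquad \mathsf{c}_x;\varepsilon^{*n} = x^n, \qquad \mathsf{c}_x;\pi_n = \mathsf{c}_{x^n}. \tag{3.1}$$

*Proof.* The first identity follows from (2.1). The second follows from (2.2) and $w;\mathsf{e}_A = 1_I$. For the third, we use (2.1) and then (2.2):
$$\mathsf{c}_x;\pi_n = w;\big((\mathsf{e}_A;x)^\sharp;\varepsilon^{*n}\big)^\sharp = w;(\mathsf{e}_A;x^n)^\sharp = \mathsf{c}_{x^n}. \qquad ∎$$

For a monoidal coalgebra modality we always take the base point $\mathsf{m}_I$. Coherent states can then also be multiplied and added.

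**Lemma 3.2.** *For a monoidal coalgebra modality on an additive symmetric monoidal category, and states $u$ and $v$ (of the same object, for the second identity), we have*
$$(\mathsf{c}_u \otimes \mathsf{c}_v);\mathsf{m} = \mathsf{c}_{u \otimes v}, \qquad (\mathsf{c}_u \otimes \mathsf{c}_v);\nabla = \mathsf{c}_{u+v}. \tag{3.2}$$

*Proof.* Since $\mathsf{m}_I;\delta_I = \mathsf{m}_I;{!}(\mathsf{m}_I)$ and $\mathsf{m}_I;\mathsf{e}_I = 1_I$, we have $\mathsf{c}_v = \mathsf{m}_I;{!}(v)$. The first identity then follows from naturality of $\mathsf{m}$ and $(\mathsf{m}_I \otimes \mathsf{m}_I);\mathsf{m}_{I,I} = \mathsf{m}_I$.

Naturality also gives $\mathsf{c}_v;\varepsilon = v$, $\mathsf{c}_v;\mathsf{e} = 1_I$, and $\mathsf{c}_v;\delta = \mathsf{m}_I;{!}(\mathsf{c}_v)$. So by (2.3) we compute:
$$(\mathsf{c}_u \otimes \mathsf{c}_v);\nabla = \mathsf{m}_I;{!}\big((\mathsf{c}_u \otimes \mathsf{c}_v);(\varepsilon \otimes \mathsf{e} + \mathsf{e} \otimes \varepsilon)\big) = \mathsf{m}_I;{!}(u+v).$$
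So the second identity holds. ∎

## 4. Bounded Maps

We call an additive symmetric monoidal category **normed** if each homset is a real normed vector space (with the given addition), composition is bilinear, and $\|f;g\| \leq \|f\|\,\|g\|$.

**Theorem 4.1.** *Every coalgebra modality, and every algebra modality, on a normed symmetric monoidal category is zero.*

*Proof.* By (2.2) we have ${!}(2);\varepsilon^{*n} = 2^n \varepsilon^{*n}$. Therefore
$$2^n \|\varepsilon^{*n}\| \leq \|{!}(2)\|\,\|\varepsilon^{*n}\|.$$
Choosing $n$ with $2^n > \|{!}(2)\|$ gives $\varepsilon^{*n} = 0$. So the modality is zero by Lemma 2.1. The opposite category is also normed, which gives the claim for algebra modalities. ∎

**Corollary 4.2.** *Consider Hilbert spaces with the Hilbert tensor product, or Banach spaces with the projective or injective tensor product, in each case with bounded linear maps. These categories have no monoidal coalgebra modality, and their only (co)differential category structures are zero.*

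Theorem 4.1 uses the scalar $2$, so it says nothing about contractions. Banach spaces and contractions, with the projective tensor product, do have a well-known exponential, which sends a space to $\ell^1$ of its unit ball. For Hilbert spaces, this does not help.

**Proposition 4.3.** *Every coalgebra modality on the category of Hilbert spaces and linear contractions is zero.*

*Proof.* Let $(C, \Delta, \mathsf{e})$ be a comonoid with $C \neq 0$, and write $\mathsf{e} = \langle z, - \rangle$ with $\|z\| \leq 1$. For $v \in C$, the counit law gives $\|v\| \leq \|z\|\,\|\Delta(v)\| \leq \|v\|$. Hence $\|z\| = 1$ and $\|\Delta(v)\| = \|v\|$.

The orthogonal projection of $\Delta(v)$ onto $C \otimes z$ is $v \otimes z$, which already has norm $\|v\|$. So $\Delta(v) = v \otimes z$. The other counit law gives $\Delta(v) = z \otimes v$. So $C$ is one-dimensional.

Thus $!(I)$ has dimension at most one. If the modality were not zero, then by Lemma 2.1 the functionals $\varepsilon^{*0}$ and $\varepsilon^{*1}$ would be non-zero eigenvectors for precomposition with $!(\tfrac12)$, with eigenvalues $1$ and $\tfrac12$. This is impossible. ∎

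## 5. Positive Dagger Categories

We now allow unbounded maps and keep only the adjoints. A **dagger** on an additive symmetric monoidal category is an additive, involutive, contravariant functor $(-)^\dagger$ which is the identity on objects. We need no compatibility between the dagger and $\otimes$. For states $u, v$ of the same object, we write
$$\langle u, v \rangle = v;u^\dagger, \qquad \|v\|^2 = \langle v, v \rangle.$$
This pairing is additive in each variable, and it satisfies
$$\langle u, v \rangle^\dagger = \langle v, u \rangle, \qquad \langle u, v;f \rangle = \langle u;f^\dagger, v \rangle. \tag{5.1}$$

The idea of this section is easiest to see in Bargmann's space of entire functions [Bar61]. For real $x$, the coherent state $\mathsf{c}_x$ has squared norm $e^{x^2}$. Using the digging, the function $x \mapsto e^{x^2}$ must itself be given by pairing $\mathsf{c}_x$ with a fixed state. The Cauchy–Schwarz inequality forbids this. The growth of iterated exponentials is also the difficulty met by the codigging of [KL23]. Here the obstruction can be written as one identity.

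**Proposition 5.1.** *Consider a coalgebra modality with a base point on an additive symmetric monoidal category with negatives and a dagger. Define the states $\theta = \varepsilon_I^\dagger$ and $\varphi = \mathsf{c}_1;\pi_2^\dagger$ of $!(I)$. If $x$ is a scalar such that both $x$ and $!(x)$ are self-adjoint, then*
$$\|\mathsf{c}_x - \varphi\|^2 + \|\mathsf{c}_x - \theta\|^2 + 2x = \|\varphi\|^2 + \|\theta\|^2. \tag{5.2}$$

*Proof.* Using (5.1) and (3.1), we compute:
$$\langle \varphi, \mathsf{c}_x \rangle = \langle \mathsf{c}_1, \mathsf{c}_x;\pi_2 \rangle = \langle \mathsf{c}_1, \mathsf{c}_{x^2} \rangle = \langle \mathsf{c}_1, \mathsf{c}_x;{!}(x) \rangle = \langle \mathsf{c}_1;{!}(x)^\dagger, \mathsf{c}_x \rangle = \|\mathsf{c}_x\|^2.$$
We also have $\langle \theta, \mathsf{c}_x \rangle = \mathsf{c}_x;\varepsilon_I = x$. Both of these scalars are self-adjoint. Expanding the squares, we get
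$$\|\mathsf{c}_x - \varphi\|^2 = \|\varphi\|^2 - \|\mathsf{c}_x\|^2, \qquad \|\mathsf{c}_x - \theta\|^2 = \|\mathsf{c}_x\|^2 - 2x + \|\theta\|^2.$$
Adding these gives (5.2). ∎

We say that $!$ **commutes with the dagger** if ${!}(f^\dagger) = {!}(f)^\dagger$ for every $f$.

**Corollary 5.2.** *In the setting of Prop 5.1, if $!$ commutes with the dagger, then $-1$ is a sum of five squared norms of states.*

*Proof.* Take $x = \|\varphi\|^2 + \|\theta\|^2 + 1$ in (5.2). Rearranging gives
$$\|\mathsf{c}_x - \varphi\|^2 + \|\mathsf{c}_x - \theta\|^2 + \|\varphi\|^2 + \|\theta\|^2 + \|1_I\|^2 = -1. \qquad ∎$$

So the obstruction persists even when squared norms take values in a non-Archimedean ordered field. For the usual scalars, a much weaker hypothesis is enough.

A **positive dagger category** is an additive symmetric monoidal category with negatives and a dagger such that:

1. the ring of scalars is $\mathbb{R}$ or $\mathbb{C}$, with the dagger acting as conjugation;
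2. $\|v\|^2 > 0$ for every non-zero state $v$.

The states of each object then form an inner product space, with $\langle u, v \rangle$ linear in $v$. Maps need not act boundedly on states.

In a positive dagger category, every non-zero coalgebra modality has a base point. Indeed, if $\mathsf{e}_A \neq 0$, then $\mathsf{e}_A^\dagger;\mathsf{e}_A = \|\mathsf{e}_A^\dagger\|^2 > 0$, and we may take $w = \|\mathsf{e}_A^\dagger\|^{-2}\,\mathsf{e}_A^\dagger$.

**Theorem 5.3.** *A coalgebra modality on a positive dagger category for which $!(2) : {!}(I) \to {!}(I)$ is self-adjoint is zero.*

*Proof.* Suppose it is not zero, and choose a base point. For every $n$, the map ${!}(2^n) = {!}(2)^n$ is self-adjoint. So (5.2) gives $2^{n+1} \leq \|\varphi\|^2 + \|\theta\|^2$ for every $n$, which is impossible. ∎

There are two natural ways of asking an exponential to respect the dagger, and each makes $!(2)$ self-adjoint.

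**Corollary 5.4.** *A positive dagger category has no monoidal coalgebra modality such that either:*

1. *$!$ commutes with the dagger; or*
2. *$\Delta^\dagger$ and $\mathsf{e}^\dagger$ form a bialgebra structure.*

*Proof.* In the first case, $!(2)$ is self-adjoint because $2$ is. In the second case, uniqueness of the bialgebra structure gives $\nabla = \Delta^\dagger$. So by (2.4) we have ${!}(2) = \Delta_I;\Delta_I^\dagger$, which is self-adjoint. In both cases Thm 5.3 says that the modality is zero, which a monoidal coalgebra modality cannot be. ∎

A cofree cocommutative comonoid functor is a monoidal coalgebra modality [Bie95], and in [Vic08] this functor is required to commute with the dagger. So those axioms hold in no positive dagger category, whichever unbounded maps are admitted.

## 6. Holomorphic Coalgebra Modalities

We next drop all compatibility with the dagger and assume an analytic condition instead. A coalgebra modality on a positive dagger category with complex scalars is **holomorphic** if, for all states $u$ and $\psi$ of $!(I)$, the function $x \mapsto \langle \psi, u;{!}(x) \rangle$ is entire.

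For example, suppose that the states of $!(I)$ form a subspace of a weighted Fock space, and that $!(x)$ multiplies the $n$-particle component by $x^n$. Then this function is an everywhere convergent power series, so the modality is holomorphic.

The proof below uses the classical combination of Baire's theorem and Cauchy's estimates from the theory of separately analytic functions.

**Theorem 6.1.** *Every holomorphic coalgebra modality on a positive dagger category with complex scalars is zero.*

*Proof.* Suppose it is not zero, and choose a base point. For $x, y \in \mathbb{C}$, put $K(x,y) = \langle \mathsf{c}_y, \mathsf{c}_x \rangle$. Since $\mathsf{c}_x = \mathsf{c}_1;{!}(x)$, this is holomorphic in $x$. Since $K(y,x) = \overline{K(x,y)}$, it is antiholomorphic in $y$. By Hartogs' theorem, $(x,y) \mapsto K(x,\bar{y})$ is entire on $\mathbb{C}^2$. In particular, $\|\mathsf{c}_x\|$ is continuous in $x$.

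For $t, y \in \mathbb{C}$, we use (3.1) and (5.1) to compute:
$$|K(t^3, y)| = |\langle \mathsf{c}_y;\pi_3^\dagger, \mathsf{c}_t \rangle| \leq \|\mathsf{c}_y;\pi_3^\dagger\|\,\|\mathsf{c}_t\|.$$
So the closed sets
$$E_N = \{\, y \in \mathbb{C} : |K(t^3,y)| \leq N \|\mathsf{c}_t\| \text{ for all } t \in \mathbb{C} \,\}, \qquad N \in \mathbb{N},$$
cover $\mathbb{C}$. By Baire's theorem, some $E_N$ contains a closed disc $|y - a| \leq \rho$ with $\rho > 0$. Expand $K$ about $(a,a)$:
$$K(x,y) = \sum_{i,j \geq 0} k_{ij}\,(x-a)^i\,\overline{(y-a)}^{\,j}, \qquad k_{ji} = \overline{k_{ij}}.$$

For $s > 0$, let $M(s)$ be the maximum of $\|\mathsf{c}_x\|$ on the disc $|x - a| \leq s$, and put $r = 4s^2/\rho$. Take $s$ large enough that $(r + |a|)^{1/3} + |a| \leq s$. Then every $x$ with $|x - a| \leq r$ has the form $t^3$ with $|t - a| \leq s$. Hence
$$|K(x,y)| \leq N M(s) \qquad \text{for } |x-a| \leq r \text{ and } |y-a| \leq \rho.$$

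Cauchy's estimates give $|k_{ij}| \leq N M(s)\, r^{-i} \rho^{-j}$. Since $|k_{ij}| = |k_{ji}|$, we also have $|k_{ij}| \leq N M(s)\, r^{-j} \rho^{-i}$. Taking the geometric mean of the two bounds,
$$|k_{ij}| \leq N M(s)\,(r\rho)^{-(i+j)/2} = N M(s)\,(2s)^{-i-j}.$$
Summing the series for $|x - a| \leq s$ gives $\|\mathsf{c}_x\|^2 = K(x,x) \leq 4N M(s)$. Therefore $M(s) \leq 4N$ for all large $s$, and so $\|\mathsf{c}_x\|$ is bounded on $\mathbb{C}$.

However, $|x| = |\langle \varepsilon_I^\dagger, \mathsf{c}_x \rangle| \leq \|\varepsilon_I^\dagger\|\,\|\mathsf{c}_x\|$ for all $x$. This is a contradiction. ∎

## 7. Inner Product Spaces

In this section we prove the main result, in which nothing is assumed about the modality beyond its axioms.

Let $\mathbb{K}$ be $\mathbb{R}$ or $\mathbb{C}$. The category $\mathsf{INN}_\mathbb{K}$ has as objects the inner product spaces over $\mathbb{K}$, not necessarily complete. Its maps are the linear maps which have an everywhere defined adjoint. Its monoidal product is the algebraic tensor product, with $\langle u \otimes u', v \otimes v' \rangle = \langle u,v \rangle \langle u',v' \rangle$.

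This is a positive dagger category whose states are the vectors. It contains, for instance, position and momentum on Schwartz space, and creation and annihilation on the finite-particle Fock space.

We call an additive symmetric monoidal subcategory of $\mathsf{INN}_\mathbb{K}$ **ample** if it contains every linear map $\mathbb{K} \to \ell^2$, together with its adjoint. Examples are $\mathsf{INN}_\mathbb{K}$ itself and its full subcategory of separable spaces. An ample subcategory contains all scalars.

Suppose that an ample subcategory has a monoidal coalgebra modality. Let $\mathcal{F}$ be the complex vector space of functions $\mathbb{R} \to \mathbb{C}$ spanned by the functions
$$x \mapsto \langle \psi, \mathsf{c}_x \rangle, \qquad \psi \in {!}(I).$$
A priori, these functions need not even be measurable. We will show that they are polynomials. The first step encodes, in $\ell^2$, the position at which two binary sequences first differ.

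**Lemma 7.1.** *Every $f \in \mathcal{F}$ is bounded on a neighbourhood of $0$.*

*Proof.* We may assume that $f(x) = \langle \psi, \mathsf{c}_x \rangle$, and we use this formula for all $x \in \mathbb{K}$. For $u \in \ell^2$, put $\psi_u = \psi;{!}(u^\dagger)^\dagger$, a vector of $!(\ell^2)$. For $v \in \ell^2$, (3.1) gives $\mathsf{c}_v;{!}(u^\dagger) = \mathsf{c}_{\langle u,v \rangle}$. Therefore
$$|f(\langle u, v \rangle)| = |\langle \psi_u, \mathsf{c}_v \rangle| \leq \|\psi_u\|\,\|\mathsf{c}_v\|. \tag{7.1}$$

Suppose $f$ is unbounded on every neighbourhood of $0$. Choose real numbers $x_j$, for $j \geq 0$, with $|x_j| \leq 4^{-j}$ and $|f(x_j)| \geq j$. Put $x_{-1} = 0$.

Index an orthonormal basis $(b_\tau)$ of $\ell^2$ by the finite binary words $\tau$. For an infinite binary sequence $\alpha$, let $\alpha|j$ be its prefix of length $j$, and define
$$u_\alpha = \sum_{j \geq 0} 2^j (x_j - x_{j-1})\, b_{\alpha|j}, \qquad v_\alpha = \sum_{j \geq 0} 2^{-j}\, b_{\alpha|j}.$$
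Both vectors lie in $\ell^2$, since $|2^j(x_j - x_{j-1})| \leq 5 \cdot 2^{-j}$. If $\alpha \neq \beta$ and their longest common prefix has length $n$, then
$$\langle u_\alpha, v_\beta \rangle = \sum_{j=0}^{n} (x_j - x_{j-1}) = x_n. \tag{7.2}$$

There are uncountably many sequences $\alpha$. So for some integer $N$, the set
$$S = \{\, \alpha : \|\psi_{u_\alpha}\| \leq N \text{ and } \|\mathsf{c}_{v_\alpha}\| \leq N \,\}$$
is infinite. By the pigeonhole principle, $S$ contains distinct $\alpha$ and $\beta$ whose longest common prefix has length $n > N^2$. But then (7.1) and (7.2) give $n \leq |f(x_n)| \leq N^2$, a contradiction. ∎

The second step uses that the tensor product is algebraic. It follows the classical analysis of the Levi-Civita functional equation (see [Szé91]), with dilations serving to eliminate the exponential solutions.

**Lemma 7.2.** *Every $f \in \mathcal{F}$ is a polynomial.*

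*Proof.* We first show that the translates $x \mapsto f(x+t)$, for $t \in \mathbb{R}$, span a finite-dimensional subspace of $\mathcal{F}$, and that so do the dilates $x \mapsto f(xt)$. It is enough to check this for $f(x) = \langle \psi, \mathsf{c}_x \rangle$. The vector $\psi;\nabla_I^\dagger$ is a finite sum $\sum_i \psi_i \otimes \psi_i'$. So by (3.2),
$$f(x+t) = \langle \psi;\nabla_I^\dagger, \mathsf{c}_x \otimes \mathsf{c}_t \rangle = \sum_i \langle \psi_i, \mathsf{c}_x \rangle\,\langle \psi_i', \mathsf{c}_t \rangle.$$
The same calculation, with $\mathsf{m}_{I,I}$ in place of $\nabla_I$, applies to $f(xt)$.

Now let $W \subseteq \mathcal{F}$ be the span of the translates of $f$, and let $T_t : W \to W$ be translation by $t$. These operators satisfy $T_{s+t} = T_s T_t$, so they commute.

We claim that each $T_t$ is unipotent. Otherwise, some $T_{t_0}$ has an eigenvalue other than $1$. The corresponding eigenspace is preserved by all the $T_t$, so it contains a common eigenvector $g$. Write $T_t g = \chi(t) g$. Then $\chi : \mathbb{R} \to \mathbb{C}^\times$ is a group homomorphism with $\chi(t_0) \neq 1$. Evaluating at $0$ gives $g = g(0)\chi$, and so $\chi \in \mathcal{F}$.

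The dilates of $\chi$ are again homomorphisms, and they span a finite-dimensional space. Distinct homomorphisms into $\mathbb{C}^\times$ are linearly independent. So there are $\lambda \neq \mu$ with $\chi(\lambda x) = \chi(\mu x)$ for all $x$. Then $\chi((\lambda - \mu)x) = 1$ for all $x$, contradicting $\chi(t_0) \neq 1$. This proves the claim.

Therefore $L(t) = \log T_t$ is a fixed polynomial in $T_t$, it is nilpotent, and $L(s+t) = L(s) + L(t)$. Choose finitely many points $y_i$ such that an element of $W$ is determined by its values at the $y_i$. For $g \in W$, we have
$$(T_t g)(y_i) = (T_{y_i} g)(t),$$
which is bounded for $t$ near $0$ by Lemma 7.1. Applying this to a basis of $W$ shows that $T_t$, and hence $L(t)$, is bounded near $0$.

An additive function on $\mathbb{R}$ which is bounded near $0$ is linear, so $L(t) = tL(1)$. We conclude that
$$f(t) = (T_t f)(0) = \sum_{j < \dim W} \frac{t^j}{j!}\,\big(L(1)^j f\big)(0),$$
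which is a polynomial in $t$. ∎

The last step is the usual counting argument for separately polynomial functions over an uncountable field (see [Pal78]), combined with positivity.

**Theorem 7.3.** *No ample subcategory of $\mathsf{INN}_\mathbb{K}$ has a monoidal coalgebra modality. In particular, real or complex inner product spaces and adjointable maps have none, and neither do the separable ones.*

*Proof.* Suppose there is one. By Lemma 7.2, for each $y \in \mathbb{R}$ the function $f_y(x) = \langle \mathsf{c}_y, \mathsf{c}_x \rangle$ is a polynomial on $\mathbb{R}$. Since $\mathbb{R}$ is uncountable, there is a $d$ such that $f_y$ has degree at most $d$ for infinitely many $y$. Choose $d+2$ distinct such points $y_0, \dots, y_{d+1}$, and put
$$a_i = \prod_{j \neq i} (y_i - y_j)^{-1}, \qquad \nu = \sum_{i=0}^{d+1} a_i\, \mathsf{c}_{y_i}.$$

By Lagrange interpolation, if $g$ is a polynomial of degree at most $d+1$, then $\sum_i a_i g(y_i)$ is the coefficient of $x^{d+1}$ in $g$. So for every $j$,
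$$\langle \mathsf{c}_{y_j}, \nu \rangle = \sum_i a_i f_{y_j}(y_i) = 0.$$
Thus $\langle \nu, \nu \rangle = 0$, and so $\nu = 0$. On the other hand, by (3.1) we compute:
$$\nu;\varepsilon^{*(d+1)} = \sum_i a_i\, y_i^{d+1} = 1.$$
This contradiction shows that there is no monoidal coalgebra modality. ∎

## 8. Countable Fields

The proof of Thm 7.3 relied on uncountability twice. In this final section, we show that a model does exist when everything is countable.

Let $k \subseteq \mathbb{C}$ be a countable subfield which is closed under conjugation, such as $\mathbb{Q}$ or the algebraic numbers. Define $\mathsf{INN}^\omega_k$ as in Section 7, using inner product spaces over $k$ of at most countable dimension. Recall that a **differential linear category** is an additive symmetric monoidal category with a monoidal coalgebra modality which has a codereliction $\eta_A : A \to {!}(A)$ (Appendix A.3).

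It is convenient to forget the inner products. A **countable dual pair** $(V, V')$ consists of a $k$-vector space $V$ and a subspace $V' \subseteq V^*$ which separates the points of $V$, both of at most countable dimension. A map $(V,V') \to (W,W')$ is a linear map $V \to W$ whose transpose sends $W'$ into $V'$. With the product $(V \otimes W, V' \otimes W')$, these form an additive symmetric monoidal category $\mathsf{PAIR}_k$. The following lemma rests on a theorem of Mackey [Mac45], whose short proof we recall.

**Lemma 8.1.** *The functor $V \mapsto (V, \{\langle v, - \rangle : v \in V\})$ is an additive symmetric monoidal equivalence $\mathsf{INN}^\omega_k \simeq \mathsf{PAIR}_k$.*

*Proof.* The functor clearly preserves sums and tensor products. It is full and faithful by the definition of an adjoint. It remains to show that every pair $(V,V')$ has dual bases, since declaring the basis of $V$ orthonormal then gives a suitable inner product.

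Enumerate spanning sets of $V$ and $V'$. Suppose we have chosen $b_1, \dots, b_n \in V$ and $\beta_1, \dots, \beta_n \in V'$ with $\beta_i(b_j)$ equal to $1$ if $i = j$ and to $0$ otherwise. If $n$ is even, let $v$ be the first listed vector outside the span of the $b_i$, and put
$$b_{n+1} = v - \sum_i \beta_i(v)\, b_i.$$
Choose $\beta \in V'$ with $\beta(b_{n+1}) = 1$, and put $\beta_{n+1} = \beta - \sum_i \beta(b_i)\beta_i$. If $n$ is odd, exchange the roles of $V$ and $V'$.

If one side is exhausted at a finite stage, then so is the other, since the pairing is non-degenerate. So this process produces dual bases. ∎

The modality below is the familiar one given by finitely supported distributions [CM20, GL21]. Over a countable field, it stays within countable dimension.

**Theorem 8.2.** *The category $\mathsf{INN}^\omega_k$ is a differential linear category.*

*Proof.* By Lemma 8.1, we may work in $\mathsf{PAIR}_k$. Since $k$ is infinite, $\mathrm{Sym}(V')$ is the algebra of polynomial functions on $V$ generated by $V'$. Let $D(V) \subseteq \mathrm{Sym}(V')^*$ be the span of the functionals
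$$[v_0; v_1, \dots, v_n] : p \mapsto (\partial_{v_1} \cdots \partial_{v_n} p)(v_0), \qquad n \geq 0,\ v_i \in V.$$
The set $V$ is countable, so $D(V)$ has countable dimension. The evaluations $[v_0]$ separate polynomial functions. Therefore ${!}(V,V') = (D(V), \mathrm{Sym}(V'))$ is a countable dual pair.

The functor $\mathsf{PAIR}_k \to \mathsf{VEC}_k^{\mathrm{op}}$ which sends $(V,V')$ to $V'$ is faithful, additive, and strong symmetric monoidal. It carries $!$ to $\mathrm{Sym}$, which makes $\mathsf{VEC}_k^{\mathrm{op}}$ a differential linear category [BCLS20, Sec 9]. By faithfulness, it suffices to check that each structural map of $\mathrm{Sym}$ comes from a map of dual pairs. All the axioms then follow. We check these maps in turn.

1. For a map $f$, the map $!(f)$ sends $[v_0; v_1, \dots, v_n]$ to $[f(v_0); f(v_1), \dots, f(v_n)]$.
2. The dereliction $\varepsilon$ sends $[v_0; v_1, \dots, v_n]$ to $v_0$ if $n = 0$, to $v_1$ if $n = 1$, and to $0$ otherwise.
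3. The counit $\mathsf{e}$ evaluates a distribution at the constant polynomial $1$. The comultiplication $\Delta$ is dual to the product of polynomials, and it lands in $D(V) \otimes D(V)$ by the Leibniz rule.
4. The digging $\delta$ is dual to pulling back polynomials along $v \mapsto [v]$. By Faà di Bruno's formula, it sends $[v_0; v_1, \dots, v_n]$ to $\sum [\,[v_0]; d_{B_1}, \dots, d_{B_r}]$. Here the sum is over the partitions $\{B_1, \dots, B_r\}$ of $\{1, \dots, n\}$, and $d_B = [v_0; (v_i)_{i \in B}] \in D(V)$. So $\delta$ lands in $D(D(V))$.
5. The map $\mathsf{m}$ is dual to pulling back polynomials along $(v,w) \mapsto v \otimes w$. The derivatives of this function take values in $V \otimes W$, so by the same formula $\mathsf{m}$ sends $D(V) \otimes D(W)$ into $D(V \otimes W)$.
6. The state $\mathsf{m}_I$ is $[1]$, and the codereliction sends $v$ to $[0; v]$.

So we conclude that $\mathsf{PAIR}_k$, and hence $\mathsf{INN}^\omega_k$, is a differential linear category. ∎

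By Cor 5.2, no choice of inner products on the spaces $D(V)$ makes this modality commute with the dagger. The model also shows that this hypothesis cannot be removed from Cor 5.2.

We end with the cases that our results do not cover. Theorem 7.3 uses both the monoidal structure of the modality and the fact that the tensor product is algebraic. We do not know whether $\mathsf{INN}_\mathbb{C}$ has a non-zero coalgebra modality which is not monoidal. Nor do we know whether some positive dagger category with complex scalars, outside the scope of Thm 7.3, has a monoidal coalgebra modality. By Thm 5.3 and Thm 6.1, any such example would be far from Fock space: it would not be holomorphic, and $!(2)$ would not be self-adjoint.

## Appendix A. Axioms

We write $\sigma$ for the symmetry and omit most subscripts.

### A.1. Axioms for Coalgebra Modalities

$$\delta;\varepsilon = 1 = \delta;{!}(\varepsilon), \qquad \delta;\delta = \delta;{!}(\delta),$$
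$$\Delta;(\Delta \otimes 1) = \Delta;(1 \otimes \Delta), \qquad \Delta;(\mathsf{e} \otimes 1) = 1 = \Delta;(1 \otimes \mathsf{e}), \qquad \Delta;\sigma = \Delta,$$
$$\delta;\Delta = \Delta;(\delta \otimes \delta), \qquad \delta;\mathsf{e} = \mathsf{e}.$$

### A.2. Axioms for Monoidal Coalgebra Modalities

$$(\mathsf{m} \otimes 1);\mathsf{m} = (1 \otimes \mathsf{m});\mathsf{m}, \qquad (\mathsf{m}_I \otimes 1);\mathsf{m} = 1 = (1 \otimes \mathsf{m}_I);\mathsf{m}, \qquad \sigma;\mathsf{m} = \mathsf{m};{!}(\sigma),$$
$$\mathsf{m};\delta = (\delta \otimes \delta);\mathsf{m};{!}(\mathsf{m}), \qquad \mathsf{m}_I;\delta = \mathsf{m}_I;{!}(\mathsf{m}_I), \qquad \mathsf{m};\varepsilon = \varepsilon \otimes \varepsilon, \qquad \mathsf{m}_I;\varepsilon = 1,$$
$$\mathsf{m};\Delta = (\Delta \otimes \Delta);(1 \otimes \sigma \otimes 1);(\mathsf{m} \otimes \mathsf{m}), \qquad \mathsf{m}_I;\Delta = \mathsf{m}_I \otimes \mathsf{m}_I,$$
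$$\mathsf{m};\mathsf{e} = \mathsf{e} \otimes \mathsf{e}, \qquad \mathsf{m}_I;\mathsf{e} = 1,$$
$$\delta;{!}(\Delta) = \Delta;(\delta \otimes \delta);\mathsf{m}, \qquad \delta;{!}(\mathsf{e}) = \mathsf{e};\mathsf{m}_I.$$

### A.3. Axioms for Coderelictions

A codereliction is a natural transformation $\eta_A : A \to {!}(A)$ satisfying the following [BCLS20, Cor 5]:
$$\eta;\varepsilon = 1, \qquad (1 \otimes \eta);\mathsf{m} = (\varepsilon \otimes 1);\eta, \qquad \eta;\delta = (\mathsf{u} \otimes \eta);(\delta \otimes \eta);\nabla.$$
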